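\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\mch}{\mathcal H}
\newcommand{\mci}{\mathcal I}
\newcommand{\mcd}{\mathcal D}
\newcommand{\mce}{\mathcal E}
\newcommand{\mcf}{\mathcal F}
\newcommand{\mcm}{\mathcal M}
\newcommand{\mcn}{\mathcal N}
\newcommand{\mco}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sS}{\mathsf S}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
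\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\op}{op}

\title{Liouville tori from quantum numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a single self-adjoint Berezin--Toeplitz operator on a closed K\"ahler manifold of dimension $2n$, with no assumption on its classical flow. Suppose that its eigensections can be labelled by integer vectors so that the transitions between them have bounded mean square length. We prove that the labels cannot form a set of growth exponent less than $n$, and that exponent $n$ forces classical integrability. The rescaled labels converge to Poisson commuting first integrals of class $W^{1,2}$, almost every ergodic component is quasi-periodic with at most $n$ frequencies, and the components with $n$ frequencies are Lagrangian tori of class $W^{1,2}$. Under a non-resonance condition, matrix coefficients converge to Fourier coefficients on these tori, and rapid decay of the transitions makes the tori smooth. This is a converse to Shabtai's theorem on localization at Liouville tori. The exponent $n$ is sharp.
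\end{abstract}

\tableofcontents

\section{Introduction}
Throughout, $(M,\omega)$ is a closed connected K\"ahler manifold with $\dim_\RR M=2n$, and $L\to M$ is a holomorphic Hermitian line bundle of curvature $-i\omega$. We write $\mch_k=H^0(M,L^{\otimes k})$ and $d_k=\dim\mch_k$. If $\Pi_k$ is the orthogonal projection onto $\mch_k$, then $g\in L^\infty(M)$ is quantized by $T_k(g)=\Pi_kg\Pi_k$. A \textit{Berezin--Toeplitz operator} is a sequence with an asymptotic expansion $\sum_{j\ge0}k^{-j}T_k(g_j)$ in operator norm, where the $g_j$ are smooth; $g_0$ is its principal symbol. These operators form an algebra (\cite{bms,charles,lefloch}), and for smooth $g,h$,\footnote{Our conventions are $\omega(\cdot,X_g)=dg$ and $\{g,h\}=X_gh$.}
\begin{equation}\label{corr}
T_k(g)T_k(h)=T_k(gh)+\mco(k^{-1}),\quad ik[T_k(g),T_k(h)]=T_k(\{g,h\})+\mco(k^{-1}).
\end{equation}

Suppose that $n$ self-adjoint Berezin--Toeplitz operators commute, and that $\Lambda\simeq\TT^n=\RR^n/\ZZ^n$ is a connected regular level set of their symbols. Charles \cite{charles_bohr} proved that the joint eigenvalues near the corresponding value form a deformed lattice. Building on this, Shabtai \cite{shabtai} showed that the joint eigensections can be labelled $s_{k,l}$, $l\in\ZZ^n$, in such a way that
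\begin{equation}\label{heis}
\langle g s_{k,l},s_{k,l'}\rangle\longrightarrow\widehat{g|_\Lambda}(l'-l).
\end{equation}
Thus an integrable system has $n$ quantum numbers, and an observable typically changes them by a bounded amount.

This paper is about the converse. \textit{If a quantum system has $n$ such quantum numbers, must the classical system have first integrals and Liouville tori?} The expectation that it must is an old one. Einstein \cite{einstein} pointed out that the rules of the old quantum theory presuppose invariant tori. Percival \cite{percival} proposed that the regular part of a spectrum, the part associated with tori, is recognized by its quantum numbers and selection rules. One obstacle to a theorem is that the literal quantum version of Liouville's definition is empty, since every operator with discrete spectrum belongs to a complete commuting family (\cite{weigert,ep,cm}). On the other hand, if the commuting operators are required to have smooth symbols, then classical integrability has been assumed from the start.

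We answer the question under a hypothesis which only involves the absolute values of the matrix coefficients of finitely many observables. No symbols, smallness, twist or Diophantine conditions are assumed, and the dimension is arbitrary.

The closest earlier results that we know are those of Zelditch \cite{z_trans,z_mix}, which relate transition amplitudes to the spectrum of the classical flow. The fact that sparse transitions exclude continuous spectrum (Corollary \ref{pp}) is in their spirit. Our contribution is the construction of the integrals, the bound on the number of frequencies, and the geometry of the tori. For a classical Arnold--Liouville theorem in low regularity, where the integrals are given, see \cite{ax}.

\section{Main results}\label{main_sect}
Let $H_k$ be a self-adjoint Berezin--Toeplitz operator with principal symbol $f$, and let $\phi_t$ be the Hamiltonian flow of $f$. Fix orthonormal eigenbases
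$$\{s_\alpha\}_{\alpha\in\mci_k}\subset\mch_k,\qquad H_ks_\alpha=E_\alpha s_\alpha.$$
Fix also self-adjoint Berezin--Toeplitz operators $Y_k^1,\dots,Y_k^D$ whose principal symbols $x^1,\dots,x^D$ embed $M$ into $\RR^D$.

\begin{definition}\label{qn_def}
Let $q\in\NN$. A sequence of maps $m:\mci_k\to\ZZ^q$ is a system of \textbf{quantum numbers} if
\begin{equation}\label{range}
\sup_k\ \frac1{d_k}\sum_{\alpha,\beta\in\mci_k}|m(\alpha)-m(\beta)|^{2s}\,|\langle Y^j_ks_\alpha,s_\beta\rangle|^2<\infty,\qquad j=1,\dots,D,
\end{equation}
for $s=1$. It is \textbf{rapid} if (\ref{range}) holds for all $s\in\NN$.

A family $S_k\subset\mci_k$ has \textbf{growth at most $\kappa$} if there is $C_0$ such that
\begin{equation}\label{growth}
\#\{\alpha\in S_k:\ |m(\alpha)-z|\le K\}\le C_0K^\kappa\qquad\text{for all }k,\ z\in\RR^q,\ K\ge1 .
\end{equation}
The \textbf{regular fraction} $\varrho$ is the supremum of $\liminf_k |S_k|/d_k$ over all families of growth at most $n$.
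\end{definition}

The basic case is that of injective maps $m:\mci_k\to\ZZ^n$, for which $\varrho=1$. The definition also allows labels with no lattice structure, and mixed systems in which only some of the states are regular. Neither condition has content by itself: constant labels satisfy (\ref{range}), and any injection into $\ZZ^n$ satisfies (\ref{growth}) with $\kappa=n$. Integrable systems satisfy both.

\begin{proposition}\label{forward}
Let $T_k^1,\dots,T^n_k$ be commuting self-adjoint Berezin--Toeplitz operators. Assume that their joint principal symbol has rank $n$ almost everywhere and has connected regular level sets. Let $a_\alpha\in\RR^n$ be the joint eigenvalues in a joint eigenbasis. Then $m(\alpha)=\lfloor ka_\alpha\rfloor$ is a rapid system of quantum numbers with $\varrho=1$.
\end{proposition}

\subsection{Integrals and tori}
Let $\mu$ be the Liouville measure, normalized to have mass one, and let $\mu=\int\mu_x\,d\mu(x)$ be its ergodic decomposition under $\phi_t$. A \textit{frequency} of $\mu_x$ is a number $\lambda$ such that $u\circ\phi_t=e^{2\pi i\lambda t}u$ for some nonzero $u\in L^2(\mu_x)$. The frequencies form a group $\Gamma_x\subset\RR$, and $r(x)$ denotes its rank over $\QQ$. We call $\mu_x$ \textit{quasi-periodic} if these eigenfunctions span $L^2(\mu_x)$.

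\begin{definition}\label{torus_def}
An invariant measure is a \textbf{Sobolev Liouville torus} if it is the image of Haar measure under a map $\iota\in W^{1,2}(\TT^n,M)$ with the following properties. The map $\iota$ is injective outside a null set. Its differential is almost everywhere injective, with Lagrangian image. There is $\nu\in\RR^n$ with rationally independent components such that $\phi_t\circ\iota=\iota(\cdot+t\nu)$ almost everywhere, for every $t$.
\end{definition}

\begin{theorem}\label{main}
Let $m$ be a system of quantum numbers for $H_k$. Then every family of growth at most $\kappa<n$ satisfies $|S_k|=o(d_k)$. Moreover, there are a map $I\in W^{1,2}(M,\RR^q)$ and an invariant set $R\subset M$ with $\mu(R)\ge\varrho$, such that the following holds.
\begin{enumerate}
\item The components of $I$ are first integrals in involution: $I\circ\phi_t=I$ and $\{I^i,I^j\}=0$ almost everywhere. The eigensections concentrate on the level sets of $I$: for suitable $z_k\in\RR^q$, along a subsequence,
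\begin{equation}\label{conc}
\frac1{d_k}\sum_{\alpha}\Big\langle\min\Big\{1,\Big|I-\frac{m(\alpha)-z_k}k\Big|\Big\}s_\alpha,s_\alpha\Big\rangle\longrightarrow0 .
\end{equation}
\item If a Borel set $Z\subset\RR^q$ has zero $n$-dimensional Hausdorff measure, then $\mu(R\cap I^{-1}(Z))=0$.
\item For almost every $x\in R$, the component $\mu_x$ is quasi-periodic and $r(x)\le n$.
\item Let $R_n=\{x\in R:\ r(x)=n\}$. For almost every $x\in R_n$, the component $\mu_x$ is a Sobolev Liouville torus. Almost everywhere on this torus $\rank dI=n$, the tangent space is $\ker dI$, and the vector fields $X_{I^j}$ are constant in the coordinates $\iota$.
\end{enumerate}
\end{theorem}

The condition $r(x)=n$ in the last item is needed, since resonant and superintegrable systems have smaller ergodic components. In the basic case the theorem reads as follows.

\begin{corollary}
Suppose that the eigensections of $H_k$ admit injective quantum numbers with values in $\ZZ^n$. Then $f$ has $n$ Poisson commuting first integrals of class $W^{1,2}$ whose joint distribution is absolutely continuous. Almost every ergodic component is either a Sobolev Liouville torus, or is quasi-periodic with fewer than $n$ frequencies.
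\end{corollary}

The next consequence holds whatever the spectral type of the flow.

\begin{corollary}
Let $n\ge2$. Suppose that $df\ne0$ almost everywhere and that $\phi_t$ is ergodic on almost every energy level. Then $\varrho=0$ for every eigenbasis and every system of quantum numbers.
\end{corollary}
\begin{proof}
Near a regular level, $I$ is a $W^{1,2}$ function of the single variable $f$. Hence, outside a null set, $I$ takes values in a countable union of rectifiable curves. Apply item 2.
\end{proof}

\subsection{Localization at the tori}
Symmetries can produce eigensections which are spread over several tori. The following condition rules this out. Call $\alpha$ \textit{$(K,\eta)$-resonant} if there is $\beta\neq\alpha$ with $|m(\beta)-m(\alpha)|\le K$ and $k|E_\beta-E_\alpha|\le\eta$. The quantum numbers are \textit{non-resonant} if for every $K$,
\begin{equation}\label{nr}
\lim_{\eta\to0}\limsup_{k\to\infty}\frac1{d_k}\#\{\alpha:\ \alpha\text{ is }(K,\eta)\text{-resonant}\}=0 .
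\end{equation}
Write $\tau_k=d_k^{-1}\Tr$ and $\|A\|_2=\tau_k(A^*A)^{1/2}$ for $A$ acting on $\mch_k$.

\begin{theorem}\label{loc}
In Theorem \ref{main}, assume that the quantum numbers are non-resonant.
\begin{enumerate}
\item If (\ref{range}) holds for some $s\in\NN$, then $\iota\in W^{s,2}$ for almost every $x\in R_n$. If the quantum numbers are rapid, then almost every point of $R_n$ lies on a smoothly embedded invariant Lagrangian torus, on which the flow is smoothly conjugate to a linear one.
\item Let $Q_k$ be a norm bounded sequence with $\|Q_k-T_k(g)\|_2\to0$ for some $g\in L^\infty(M)$. Let $\varepsilon>0$ and $p\in\NN$. For all large $k$, at least $(\mu(R_n)-\varepsilon)d_k$ indices $\alpha$ have the following property. There are a Sobolev Liouville torus $(\iota,\nu)$, distinct indices $\beta_l$ $(l\in\ZZ^n$, $|l|\le p)$ with $\beta_0=\alpha$, and unimodular multiples $\tilde s_l$ of $s_{\beta_l}$, such that for $|l|,|l'|\le p$,
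$$\big|k(E_{\beta_l}-E_\alpha)-2\pi l\cdot\nu\big|<\varepsilon,\qquad\big|\langle Q_k\tilde s_l,\tilde s_{l'}\rangle-\widehat{g\circ\iota}(l'-l)\big|<\varepsilon .$$
The same holds simultaneously for finitely many sequences $Q_k$.
\end{enumerate}
\end{theorem}

Item 2 is the local lattice of eigenvalues together with the limit (\ref{heis}). Here both are obtained without commuting Berezin--Toeplitz operators, and without assuming that any torus exists. As in \cite{shabtai}, discontinuous observables are allowed. For example, one may take $Q_k=\one_{(b,\infty)}(T_k(g_0))$ and $g=\one_{\{g_0>b\}}$ whenever $\mu(\{g_0=b\})=0$.

\subsection{The exponent is sharp}
By Theorem \ref{main}, $n$ is the least possible growth exponent. The conclusion about tori is a rigidity property of this extremal case.

\begin{proposition}\label{sharp}
For every $n\ge2$ there is a self-adjoint Berezin--Toeplitz operator on $\CC P^n$, with an eigenbasis, such that the following holds. For every $\kappa>n$ there are quantum numbers for which the whole basis has growth at most $\kappa$. Almost every ergodic component has $r(x)=n$ and is not a Sobolev Liouville torus.
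\end{proposition}

\begin{remark}
Proposition \ref{forward} and Theorem \ref{main} place the existence of quantum numbers with $\varrho=1$ between smooth quantum integrability and Sobolev integrability of the classical flow. We do not prove that it is equivalent to either. Nor do we claim that the components with $r(x)<n$ are tori. They are linear flows on compact connected abelian groups of dimension $r(x)$.
\end{remark}

\section{A compactness theorem}\label{cpt_sect}
Here we show that an operator whose commutators with the coordinates have the classical size $k^{-1}$ has a symbol of class $W^{1,2}$.\footnote{On flat phase space, norms of such commutators are the quantum Sobolev norms of \cite{lafleche}.} We take $k$ large. Let $e_x\in\mch_k$ be the unit coherent state at $x$. Let $\rho_k$ be the density of the Bergman kernel on the diagonal, normalized so that $\int\rho_kd\mu=1$; it tends to $1$ uniformly. For an operator $A$ on $\mch_k$ and $h\in L^\infty(M)$,
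\begin{equation}\label{basic}
\begin{gathered}
\tau_k(AT_k(h))=\int\langle Ae_x,e_x\rangle h\rho_k\,d\mu,\\
\|T_k(h)\|_2^2\le d_k^{-1}\|h\Pi_k\|_{\mathrm{HS}}^2=\int|h|^2\rho_k\,d\mu .
\end{gathered}
\end{equation}

\begin{proposition}\label{rellich}
Let $A_k$ be self-adjoint, with $\|A_k\|_{\op}=\mco(1)$ and $\|[A_k,Y^j_k]\|_2=\mco(k^{-1})$ for all $j$. Put $a_k(x)=\rho_k(x)\langle A_ke_x,e_x\rangle$. Then $a_k$ is bounded in $W^{1,2}(M)$, and $\|A_k-T_k(a_k)\|_2\to0$.
\end{proposition}

\begin{proof}
\textit{The Sobolev bound.} We use the Kostant--Souriau operator, as in \cite{cp}, to prove an analogue of the commutator lemma of \cite{dl}. Let $g=x^j$ and $P=g+(ik)^{-1}\nabla_{X_g}$. This operator is symmetric, $ik[P,h]=\{g,h\}$ for smooth $h$, and $\Pi_kP\Pi_k=Y_k^j+\mco(k^{-1})$ by Tuynman's formula (\cite{lefloch}). If $s\in\mch_k$ and $Z$ is a local holomorphic vector field, the curvature identity gives
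$$\nabla_{\bar Z}Ps=(ik)^{-1}\nabla_{[\bar Z,X_g]}s .$$
Write $\Pi_k^\perp=1-\Pi_k$. The Bochner--Kodaira identity gives $\|\nabla s\|\le Ck^{1/2}\|s\|$, and $\|\Pi_k^\perp u\|\le Ck^{-1/2}\|\bar\partial u\|$ for smooth sections $u$. Hence $\|\Pi_k^\perp P\Pi_k\|_{\op}=\mco(k^{-1})$. Now
$$ik[\Pi_kP\Pi_k,T_k(h)]-T_k(\{g,h\})=ik(\Pi_kh)(\Pi_k^\perp P\Pi_k)-ik(\Pi_kP\Pi_k^\perp)(h\Pi_k).$$
By (\ref{basic}), the norm $\|\cdot\|_2$ of the right side is at most $C\|h\|_{L^2}$. Multiplying by $A_k$ and taking traces,
$$\Big|\int a_k\{g,h\}\,d\mu\Big|\le k\big|\tau_k([A_k,\Pi_kP\Pi_k]T_k(h))\big|+C\|h\|_{L^2}\le C'\|h\|_{L^2},$$
with $C'$ independent of $k$ and $h$. The fields $X_{x^j}$ preserve $\mu$ and span $TM$, so $da_k$ is bounded in $L^2$.

\textit{Approximation by a Toeplitz operator.} Let $G_k$ be the set of $x$ such that $k\|[A_k,T_k(x^j)]e_x\|^2\le k^{-1/2}$ for all $j$. By (\ref{basic}) and Chebyshev's inequality, $\mu(G_k)\to1$. We claim that for any sequence $x_k\in G_k$, writing $e=e_{x_k}$ and $v=A_ke$,
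\begin{equation}\label{claim}
\|v\|^2-|\langle v,e\rangle|^2\longrightarrow0 .
\end{equation}

Choose holomorphic coordinates $z$ centered at $x_k$ and a holomorphic frame of $L$ of squared norm $e^{-|z|^2+\mco(|z|^3)}$, uniformly in $k$. Let $w_1,\dots,w_n$ be complex affine functions on $\RR^D$, with bounded coefficients, whose restrictions to $M$ satisfy $w_i(x_k)=0$ and $dw_i(x_k)=dz_i$. Complete them by orthonormal real affine functions $w_{n+1},\dots,w_{D-n}$ vanishing on the affine tangent space at $x_k$. Then $\sum|w_i|^2\ge c|\cdot-x_k|^2$, and each $w=w_i$ satisfies $w(x_k)=0$ and $\bar\partial w(x_k)=0$.

We use the first corrections to the product and to the Berezin transform (\cite{ks,charles}):
\begin{gather*}
T_k(w)T_k(\bar w)=T_k(|w|^2-k^{-1}|\partial w|^2)+\mco(k^{-2}),\\
\langle he,e\rangle=h(x_k)+k^{-1}\textstyle\sum_i\partial_{z_i}\partial_{\bar z_i}h(x_k)+\mco(k^{-2}).
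\end{gather*}
Here $|\partial w|^2(x_k)=\sum_i|\partial_{z_i}w(x_k)|^2$. The remainders are uniform, since $w$ stays in a bounded subset of a finite-dimensional space. For bounded $u\in\mch_k$ the first formula gives
\begin{equation}\label{moment}
k\|wu\|^2=k\|T_k(\bar w)u\|^2+\langle|\partial w|^2u,u\rangle+\mco(k^{-1}).
\end{equation}
Taking $u=e$ and using the second formula, we get $\sqrt k\,T_k(\bar w)e\to0$. Since $x_k\in G_k$, also $\sqrt k\,T_k(\bar w)v\to0$. Thus (\ref{moment}) becomes
\begin{equation}\label{moment2}
k\|wv\|^2=\langle|\partial w|^2v,v\rangle+o(1).
\end{equation}
Summing over $w$ shows that the measures $|v|^2$ are tight in the variable $\zeta=\sqrt kz$.

Let $d\gamma=\pi^{-n}e^{-|\zeta|^2}d\zeta$. By Montel's theorem, along a subsequence of any given subsequence, the functions $(2\pi/k)^{n/2}v(\zeta/\sqrt k)$, written in our frame, converge to an entire function $V$. Tightness and the diagonal asymptotics of the Bergman kernel give
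$$\|v\|^2\to\int|V|^2d\gamma,\qquad|\langle v,e\rangle|\to|V(0)| .$$
By (\ref{moment2}) for $w_1,\dots,w_n$ and Fatou's lemma, $\int|\zeta|^2|V|^2d\gamma\le n\int|V|^2d\gamma$. The monomials are orthogonal for both integrals, and the ratio of the two integrals is $n+j$ in degree $j$. So $V$ is constant, which proves (\ref{claim}).

Integrating (\ref{claim}) gives $\|A_k\|_2^2-\|a_k\|_{L^2}^2\to0$. Finally, by (\ref{basic}),
$$\|A_k-T_k(a_k)\|_2^2\le\|A_k\|_2^2-2\int a_k^2\,d\mu+\int a_k^2\rho_k\,d\mu\longrightarrow0 .$$
\end{proof}

\section{Proof of Theorem \ref{main}}
The integrals come from Proposition \ref{rellich}. For the tori, we use the labels to define an energy on functions on $M$. The growth condition bounds the number of orthogonal functions of a given energy, and we apply this bound to products of eigenfunctions of the classical flow.

\subsection{The limit algebra and the integrals}
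Fix a free ultrafilter on $\NN$. In this section and the next, limits in $k$ are taken along it. Let $(\mcm,\tau)$ be the tracial ultraproduct, that is, the algebra of norm bounded sequences of operators on $\mch_k$ modulo those with $\lim\|A_k\|_2=0$. It is a von Neumann algebra with the faithful normal trace $\tau=\lim\tau_k$ (\cite{bo}, Appendix A). By (\ref{corr}) and (\ref{basic}), the map $g\mapsto(T_k(g))$ is a normal trace preserving embedding, and we regard $L^\infty(M)$ as a subalgebra of $\mcm$.

Let $\mcd\subset\mcm$ be the algebra of sequences which are diagonal in the eigenbases. Its conditional expectation $\mathbb E_\mcd$ takes diagonal parts. Let $\hat m$ be the $q$-tuple of diagonal operators with entries $m(\alpha)$. Conjugation by $e^{itkH_k}$ and by $e^{i\theta\cdot\hat m}$ defines trace preserving automorphisms $\sigma_t$ and $\gamma_\theta$ of $\mcm$. They commute with each other and fix $\mcd$ pointwise. Egorov's theorem (\cite{z_index}) says that $\sigma_tg=g\circ\phi_t$. Writing $\langle g\rangle(x)=\int g\,d\mu_x$, the mean ergodic theorem gives
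\begin{equation}\label{diag}
\mathbb E_\mcd\, g=\mathbb E_\mcd\langle g\rangle,\qquad g\in L^\infty(M).
\end{equation}

\begin{lemma}\label{invol}
A sequence $A_k$ as in Proposition \ref{rellich} represents a function $a\in L^\infty\cap W^{1,2}$, and $\|\{a,x^j\}\|_{L^2}\le\lim k\|[A_k,Y^j_k]\|_2$. If two such sequences commute, then their limits Poisson commute almost everywhere.
\end{lemma}
\begin{proof}
By Rellich's theorem, $a_k$ converges in $L^2$ along the ultrafilter to some $a\in W^{1,2}$, and $A_k$ represents $a$. Let $Z_k$ be a polynomial in the $Y^j_k$, with principal symbol $\psi$. Then $k[A_k,Z_k]$ is bounded in $\|\cdot\|_2$, and for smooth $h$,
$$\lim\tau_k(ik[A_k,Z_k]T_k(h))=\lim\tau_k(A_k\,ik[Z_k,T_k(h)])=\int a\{\psi,h\}d\mu=\int\{a,\psi\}h\,d\mu .$$
This gives the inequality. By boundedness, the equality of the outer terms persists when $T_k(h)$ is replaced by any sequence $B_k$ representing some $h\in L^\infty(M)$. If $B_k$ commutes with $A_k$, the left side vanishes. If also $h\in W^{1,2}$, we get $\int\psi\{a,h\}d\mu=0$ for all polynomials $\psi$, so $\{a,h\}=0$.
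\end{proof}

\begin{proof}[Proof of the first assertion and of items 1 and 2]
Let $z_k^j$ be a median of $m^j$. Truncate the entries of $(\hat m^j-z_k^j)/k$ at $\pm N$. By (\ref{range}), Lemma \ref{invol} applies to the resulting operators. We obtain invariant, Poisson commuting functions $I^j_N$, with $\|dI^j_N\|_{L^2}$ bounded independently of $N$. Each has median zero, and $I_N^j$ is the truncation of $I^j_{N'}$ for $N'>N$. By the Poincar\'e inequality they are the truncations of functions $I^j\in W^{1,2}$, which are invariant and in involution.

For $F\in C_c(\RR^q)$, the sequence $F((\hat m-z_k)/k)$ represents $F(I)$. Hence the probability measures $d_k^{-1}\sum_\alpha\delta_{(m(\alpha)-z_k)/k}\otimes|s_\alpha|^2$ on $\RR^q\times M$ converge weakly to $(I,\mathrm{id})_*\mu$. Their second marginals are $\rho_k\mu$, so we may approximate $I$ in measure by continuous maps. This gives (\ref{conc}) along the ultrafilter, and therefore along a subsequence.

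Let $S_k$ have growth at most $\kappa$, and let $p\in\mcd$ be the projection onto the span of the $s_\alpha$, $\alpha\in S_k$. Let $h$ be the conditional expectation of $p$ onto $L^\infty(M)$. It is invariant, $0\le h\le1$, and $\int h\,d\mu=\lim|S_k|/d_k$. Test $p$ against $F(I)$, where $F$ is a bump function. For every ball $\mathcal B\subset\RR^q$ of radius $\epsilon$ we get
\begin{equation}\label{frostman}
I_*(h\mu)(\mathcal B)\le\lim C_0(2\epsilon k)^\kappa/d_k .
\end{equation}
If $\kappa<n$, then $h=0$. The ultrafilter was arbitrary, so $|S_k|=o(d_k)$. If $\kappa=n$, the right side is $C\epsilon^n$, which gives item 2 on $\{h>0\}$. We define $R$ to be the union of the sets $\{h>0\}$ over a sequence of families of growth at most $n$ whose lower densities tend to $\varrho$. Then $\mu(R)\ge\varrho$.
\end{proof}

For the rest of the section we fix one family of growth at most $n$, with its $C_0$, $p$ and $h$. It suffices to prove items 3 and 4 for $R=\{h>0\}$.

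\subsection{A gradient defined by the labels}
The next construction is modelled on the theory of Dirichlet forms and their derivations (\cite{cs}). We prove the facts that we need.

For $\xi\in\ZZ^q$, let $A\mapsto A_{[\xi]}$ be the operation which retains the matrix entries $\langle As_\alpha,s_\beta\rangle$ with $m(\beta)-m(\alpha)=\xi$. It is an average of phases times unitary conjugations, so it acts on $\mcm$. These operations are mutually orthogonal projections of $L^2(\mcm)$. By (\ref{range}) and the Leibniz rule, $v=\sum_\xi v_{[\xi]}$ when $v$ is a polynomial in the $x^j$. By density this holds for all $v\in L^2(M)$. Put
$$\mce(v)=\sum_\xi|\xi|^2\|v_{[\xi]}\|_2^2,\qquad\mcf=\{v\in L^2(M):\ \mce(v)<\infty\}.$$
Then $\mcf$ is a Hilbert space containing the $x^j$.

Let $\mcn\subset\mcm$ be the von Neumann algebra generated by all $\gamma_\theta(L^\infty(M))$. The space $L^2(\mcn)$ is separable, and $\sigma_t$ and $\gamma_\theta$ are strongly continuous on it. For $v\in\mcf$, let $\delta v\in L^2(\mcn)^q$ be the gradient of $\theta\mapsto\gamma_\theta v$ at $0$. Then $\|\delta v\|_2^2=\mce(v)$, and $\delta$ is a derivation on bounded functions.

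Left and right multiplication by $L^\infty(M)$ are commuting normal representations on $L^2(\mcn)^q$. Let $\sP$ be their joint spectral measure on $M\times M$, so that they act as $g(x)$ and $g(y)$. Define
$$\delta_0v=\sP(\{x=y\})\,\delta v .$$
On the range of $\sP(\{x=y\})$ the two representations agree. This range is therefore the space of $L^2$ sections of a measurable field of Hilbert spaces over $(M,\mu)$, and $\delta_0v$ has a pointwise norm $|\delta_0v|\in L^2(M)$. Taking adjoints shows that $|\delta_0\bar v|=|\delta_0v|$. Both $\delta$ and $\delta_0$ commute with $\sigma_t$.

\begin{lemma}\label{calc}
Let $U=(u_1,\dots,u_J)$ be a tuple of real functions in $\mcf$.
\begin{enumerate}
\item If $F$ is Lipschitz, then $\mce(F(U))\le\Lip(F)^2\sum_i\mce(u_i)$. In particular $C^\infty(M)\subset\mcf$.
\item If $U$ is bounded and $F$ is $C^1$, then $\delta_0F(U)=\sum_i\partial_iF(U)\,\delta_0u_i$.
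\item If $v\in\mcf$ vanishes on a measurable set $B$, then so does $\delta_0v$.
\item Let $U$ take values in a compact convex set on which $|F_N|\le1$ and $|\nabla F_N|\le CN$, where $F_N$ is $C^1$. Then, uniformly in such $F_N$,
$$\mce(F_N(U))=\|\delta_0F_N(U)\|_2^2+o(N^2)\quad\text{as }N\to\infty.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Left multiplication by $\gamma_\theta g$ and right multiplication by $g$ are commuting representations of $L^\infty(M)$. Their joint spectral measure at the vector $1$ is a probability measure $\pi_\theta$ with
$$\|\gamma_\theta v-v\|_2^2=\iint|v(x)-v(y)|^2d\pi_\theta .$$
Item 1 follows on dividing by $|\theta|^2$ and letting $\theta\to0$ along the coordinate axes.

For item 2, put $F_i(a,b)=\int_0^1\partial_iF(b+t(a-b))dt$. In the joint functional calculus of these two representations,
$$\gamma_\theta F(U)-F(U)=\sum_iF_i(\gamma_\theta U,U)(\gamma_\theta u_i-u_i).$$
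The operators $F_i(\gamma_\theta U,U)$ are bounded and converge strongly as $\theta\to0$. Therefore
\begin{equation}\label{chain}
\delta F(U)=\sum_iF_i(U(x),U(y))\,\delta u_i,
\end{equation}
and we restrict this to the diagonal.

For item 3 we may take $v$ real. Choose bounded $C^1$ functions $F_N$, vanishing near $0$, with $|F_N'|\le1$ and $F_N(t)\to t$. Let $v_N$ be $F_N$ applied to the truncation of $v$ at $\pm N$. Then $v_N\to v$ weakly in $\mcf$ by item 1, and $\delta_0v_N=0$ on $B$ by item 2.

For item 4, let $v=F_N(U)$. By (\ref{chain}), the part of $\delta v$ over $\{0<|x-y|<\epsilon\}$ has norm at most $N\eta(\epsilon)$, where $\eta(\epsilon)\to0$ as $\epsilon\to0$. Applying $\delta$ to $x^jv=vx^j$ gives
$$(x^j-y^j)\,\delta v=(v(x)-v(y))\,\delta x^j .$$
So the part of $\delta v$ over $\{|x-y|\ge\epsilon\}$ has norm at most $C'/\epsilon$, independently of $N$.
\end{proof}

\subsection{A counting inequality}
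Write $v_{\le K}=\sum_{|\xi|\le K}v_{[\xi]}$ and $v_{>K}=v-v_{\le K}$. Since $p$ is diagonal,
\begin{equation}\label{split}
\int h|v|^2d\mu=\|vp\|_2^2=\|v_{\le K}\,p\|_2^2+\|v_{>K}\,p\|_2^2 .
\end{equation}

\begin{lemma}\label{count}
Let $v_1,\dots,v_J\in L^2(M)$, and let $G(x)=(\langle v_i\bar v_j\rangle(x))_{i,j}$ be their Gram matrix in $L^2(\mu_x)$. Then for $K\ge1$,
$$\sum_i\|(v_i)_{\le K}\,p\|_2^2\le C_0K^n\int\|G(x)\|_{\op}\,d\mu(x).$$
\end{lemma}
\begin{proof}
By continuity we may take the $v_i$ bounded. Let $w_{\beta\alpha}\in\CC^J$ have the coordinates $\langle v_is_\alpha,s_\beta\rangle$, and put $G_\beta=\sum_\alpha w_{\beta\alpha}w_{\beta\alpha}^*$. Then $|w_{\beta\alpha}|^2\le\|G_\beta\|_{\op}$ for every $\alpha$. For fixed $\beta$, at most $C_0K^n$ indices $\alpha\in S_k$ satisfy $|m(\alpha)-m(\beta)|\le K$. So the left side is at most
$$C_0K^n\lim d_k^{-1}\sum_\beta\|G_\beta\|_{\op}.$$
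The entries of $G_\beta$ are the diagonal entries of $T_k(v_i)T_k(v_j)^*$. By (\ref{diag}), the matrices $G_\beta$ represent the matrix $\mathbb E_\mcd G$ over the commutative algebra $\mcd$. By positivity, the pointwise norm of this matrix is at most $\mathbb E_\mcd\|G\|_{\op}$. Taking $\tau$ finishes the proof.
\end{proof}

We fix some notation from ergodic theory. Let $\sigma_t=\int e^{2\pi it\zeta}d\sS(\zeta)$, both on $L^2(M)$ and on the target space of $\delta_0$. If $\lambda$ is a real invariant measurable function, then $e^{-2\pi it\lambda}\sigma_t$ is a unitary group on each of these spaces. Let $\sQ_\lambda$ be the projection onto its fixed vectors. On almost every $L^2(\mu_x)$, it acts as the projection onto the eigenspace of frequency $\lambda(x)$. In particular $|\sQ_\lambda g|$ is invariant for $g\in L^2(M)$.

The spectral measure of $g$ in $L^2(\mu_x)$ depends measurably on $x$. Ordering its atoms by mass and then by position enumerates them by invariant measurable functions. Letting $g$ run over a countable dense subset of $C^\infty(M)$, we obtain such an enumeration of $\Gamma_x$. All selections below are made from countably many possibilities, so they are measurable.

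\begin{corollary}\label{pp}
For almost every $x\in R$, the component $\mu_x$ is quasi-periodic.
\end{corollary}
\begin{proof}
Subtract from a smooth function its eigencomponents in each $L^2(\mu_x)$, and call the result $v$. By Wiener's lemma and dominated convergence, $\|\langle\bar v\,\sigma_tv\rangle\|_{L^1}$ tends to zero in Ces\`aro mean. Given $J$, choose $t_1,\dots,t_J$ at random in a long interval. For some choice, the off-diagonal entries of the Gram matrix of the $\sigma_{t_i}v$ have total $L^1$ norm at most $1$. Since $\sigma_t$ fixes $p$ and commutes with $v\mapsto v_{\le K}$, Lemma \ref{count} gives
$$J\,\|v_{\le K}\,p\|_2^2\le C_0K^n(\|v\|_2^2+1).$$
Let $J\to\infty$ and then $K\to\infty$. By (\ref{split}), $v=0$ on $R$.
\end{proof}

\subsection{Eigenfunctions of finite energy}
Frequencies vary measurably from one component to another, so $\sQ_\lambda$ need not preserve $\mcf$. We show that it does so piecewise.

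Call a function $u$ on an invariant set $B$ \textit{admissible} if $B$ is, up to a null set, a countable union of invariant sets on each of which $u$ agrees with a bounded element of $\mcf$. By Lemma \ref{calc}, $\delta_0u$ is then well defined on $B$ and obeys the chain rule. Moreover
$$\|\delta_0u\|_x^2:=\int|\delta_0u|^2d\mu_x$$
is finite for almost every $x\in B$.

\begin{lemma}\label{eig}
Let $g\in C^\infty(M)$, let $\lambda$ be a real invariant function, and let $u=\sQ_\lambda g$. On $R\cap\{u\ne0\}$, the function $u$ is admissible and $\delta_0u=\sQ_\lambda\delta_0g$.
\end{lemma}
\begin{proof}
By Corollary \ref{pp}, on $R$ we have $g=u+\sum_{i\ge1}g_i$, where the nonzero terms are eigenfunctions with pointwise distinct frequencies $\lambda,\lambda_1,\lambda_2,\dots$. The functions $|g_i|$ are invariant, and $\sum|g_i|^2<\infty$ almost everywhere. For an interval $J$ with rational endpoints and a rational $\epsilon>0$, let $B\subset R$ be the invariant set on which
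$$\lambda\in J,\qquad4\epsilon\le|u|\le5\epsilon,\qquad|g_i|\le\epsilon/2\ \text{ whenever }\lambda_i\in J .$$
These countably many sets cover $R\cap\{u\neq0\}$. Fix one of them.

Divide $J$ into $2^N$ equal intervals $J'$, and let $U_N=(\sS(J')g)_{J'}$, a function with values in $\CC^{2^N}$. Since $\delta$ commutes with $\sS$, the energies of its components add up to at most $\mce(g)$. Let $\Omega_N\subset\CC^{2^N}$ consist of the vectors which have one coordinate of modulus in $[3\epsilon,6\epsilon]$ and all others of modulus at most $\epsilon$. On $\Omega_N$, let $F_N$ be the value of the large coordinate. Two vectors whose large coordinates are in different places are at distance at least $2\epsilon$, so $F_N$ is $6$-Lipschitz. By Kirszbraun's theorem it extends to a $6$-Lipschitz function with $|F_N|\le6\epsilon$. By Lemma \ref{calc}, the functions $v_N=F_N(U_N)$ are bounded in $\mcf$, uniformly in $N$.

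Put $\sQ^N=\sum_{J'}\one_{\{\lambda\in J'\}}\sS(J')$. These projections decrease to $\one_{\{\lambda\in J\}}\sQ_\lambda$. We claim that $v_N=\sQ^Ng$ on sets $B_N\subset B$ with $\mu(B\setminus B_N)\to0$. Discarding the terms $g_i$ with $i>i_0$ changes $U_N$ on $B$ by a vector whose $L^2$ norm is small for large $i_0$, uniformly in $N$. So this vector has length at most $\epsilon/2$ outside a set of small measure. For large $N$, outside another set of small measure, the finitely many remaining frequencies in $J$ lie in distinct intervals $J'$. At all other points of $B$ we have $U_N\in\Omega_N$, and the large coordinate is the one with $\lambda\in J'$. This proves the claim.

By item 3 of Lemma \ref{calc}, $\delta_0v_N=\sQ^N\delta_0g$ on $B_N$. A weak limit point $v$ of $v_N$ in $\mcf$ is therefore bounded, and satisfies $v=u$ and $\delta_0v=\sQ_\lambda\delta_0g$ on $B$.
\end{proof}

Since $|u|$ is invariant, $u/|u|$ is also admissible, and $|\delta_0(u/|u|)|\le|\delta_0u|/|u|$. Thus, on $R$, every invariant measurable choice $\lambda(x)\in\Gamma_x$ is the frequency of an admissible eigenfunction of modulus one.

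\subsection{The group of frequencies}
A \textit{frame} on an invariant set $B\subset R$ is a tuple $u=(u_1,\dots,u_r)$ of admissible eigenfunctions of modulus one, whose frequencies $\lambda_1,\dots,\lambda_r$ are rationally independent at each point. It defines quadratic forms on $\RR^r$,
$$W_x^u(l)=\Big\|\sum_il_i\,\bar u_i\,\delta_0u_i\Big\|_x^2,\qquad x\in B.$$

\begin{proposition}\label{frame}
A frame on a set of positive measure has $r\le n$. There is an invariant function $\vartheta>0$ on $R$ such that every frame with $r=n$ satisfies, almost everywhere,
\begin{equation}\label{index}
\prod_{i=1}^n\|\delta_0u_i\|_x^2\ \ge\ \det W^u_x\ \ge\ \vartheta(x)\,\big[\Gamma_x:\ZZ\lambda_1(x)+\dots+\ZZ\lambda_n(x)\big]^2 .
\end{equation}
\end{proposition}
\begin{proof}
By passing to invariant subsets, we may assume that $h\ge c>0$ on $B$, and that the $u_i$ extend to elements of $\mcf$ with $|u_i|\le1$. Let $W$ be the average of $W_x^u$ over $B$. For $l\in\ZZ^r$ put $u^l=\prod u_i^{l_i}$, where negative powers mean powers of $\bar u_i$. By Lemma \ref{calc},
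$$\|\one_B\,\delta_0u^l\|_2^2=\mu(B)W(l),\qquad|\delta_0u^l|\le\sum_i|l_i||\delta_0u_i|\ \text{ on }M.$$
Fix $K_0>0$, and let
$$\mathcal L_N=\{l\in\ZZ^r:\ W(l)\le N^2,\ |l|\le K_0N\}.$$
Choose a smooth $\chi:M\to[0,1]$ so close to $\one_B$ in measure that
$$\|\chi-\one_B\|_2\le\tfrac14\sqrt{c\mu(B)},\qquad K_0\sum_i\|(\chi-\one_B)\delta_0u_i\|_2\le\sqrt{\mu(B)} .$$
For $l\in\mathcal L_N$ we then have $\|\delta_0(\chi u^l)\|_2\le2N\sqrt{\mu(B)}+\|\delta_0\chi\|_2$. By item 4 of Lemma \ref{calc}, $\mce(\chi u^l)\le9N^2\mu(B)$ for all large $N$ and all $l\in\mathcal L_N$. With $K=12N/\sqrt c$, it follows that
$$\|(\one_Bu^l)_{>K}\|_2\le\|\chi-\one_B\|_2+K^{-1}\mce(\chi u^l)^{1/2}\le\tfrac12\sqrt{c\mu(B)} .$$
So (\ref{split}) gives $\|(\one_Bu^l)_{\le K}\,p\|_2^2\ge\frac34c\mu(B)$.

The functions $\one_Bu^l$ have distinct frequencies, so their Gram matrix is $\one_B$ times the identity. Lemma \ref{count} yields
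$$\tfrac34c\,\mu(B)\,|\mathcal L_N|\le C_0(12N/\sqrt c)^n\mu(B).$$
On the other hand, $N^{-r}|\mathcal L_N|$ tends to the volume of $\{W\le1,\ |l|\le K_0\}$, which is positive. Hence $r\le n$.

If $r=n$, we let $K_0\to\infty$ and obtain a positive lower bound for $\det W$ which depends only on $n$, $c$ and $C_0$. The same bound holds for every invariant subset of $B$ of positive measure. Taking subsets on which $W^u_x$ is nearly constant, we conclude that $\det W^u_x\ge\vartheta(x)$ almost everywhere, where $\vartheta(x)>0$ depends only on $n$, $h(x)$ and $C_0$.

It remains to insert the index. It is the supremum of $|\det A|$ over the nonsingular integer matrices $A$ such that $A^{-1}\lambda(x)\in\Gamma_x^n$. On the set where a given $A$ has this property, choose a frame $u'$ with frequencies $A^{-1}\lambda$. Let $A_i$ be the rows of $A$. The functions $u_i/(u')^{A_i}$ are invariant, admissible and of modulus one. Choosing branches of the argument on invariant sets, we write them as $e^{i\psi_i}$ with $\psi_i$ real, invariant and admissible. Replace $u_j'$ by $u'_je^{i(A^{-1}\psi)_j}$. Then $u_i=(u')^{A_i}$, and so
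$$\det W_x^u=(\det A)^2\det W_x^{u'}\ge(\det A)^2\vartheta(x).$$
The first inequality in (\ref{index}) is Hadamard's.
\end{proof}

Corollary \ref{pp} and Proposition \ref{frame} prove item 3 of Theorem \ref{main}.

\subsection{The tori}
\begin{proof}[Proof of item 4]
\textit{The parametrization.} On $R_n$, the index in (\ref{index}) is finite, so $\Gamma_x\simeq\ZZ^n$. Choose a basis $\nu(x)$ of $\Gamma_x$, and a frame $u$ with these frequencies. The monomials $u^l$ form an orthonormal basis of $L^2(\mu_x)$. Hence $u$ is an isomorphism of measure spaces from $(M,\mu_x)$ to $\TT^n$, which carries $\phi_t$ to the translation by $t\nu(x)$. Let $\iota=\iota_x$ be its inverse.

\textit{Regularity.} Let $g=x^j$ and $g_l=\sQ_{l\cdot\nu}g$, so that $|g_l|(x)=|\widehat{g\circ\iota_x}(l)|$. Let $l\ne0$, and let $l_i$ be a coordinate of largest modulus. On $R_n\cap\{g_l\ne0\}$, replace $u_i$ by $g_l/|g_l|$. The frequencies of the new frame generate a subgroup of index $|l_i|$. Thus (\ref{index}) gives
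\begin{equation}\label{lower}
\|\delta_0g_l\|_x\ge c(x)\,|l|\,|g_l|(x),\qquad c(x)=\frac{\sqrt{\vartheta(x)/n}}{\max_i\|\delta_0u_i\|_x^{\,n-1}}>0 .
\end{equation}
By Lemma \ref{eig}, $\delta_0g_l=\sQ_{l\cdot\nu}\delta_0g$ on this set. The projections $\one_{R_n}\sQ_{l\cdot\nu}$ are mutually orthogonal. Therefore
$$\int_{R_n}c(x)^2\sum_l|l|^2\,|\widehat{g\circ\iota_x}(l)|^2\,d\mu(x)\le\mce(g)<\infty,$$
and $\iota_x\in W^{1,2}$ for almost every $x\in R_n$.

\textit{The rank of $d\iota$.} We have $d\iota(\theta+t\nu)=d\phi_t\circ d\iota(\theta)$. So $\ker d\iota$ is invariant under a dense group of translations, and is constant almost everywhere. The map $\iota$ is invariant under translations along this constant subspace. Since $\iota$ is an isomorphism of measure spaces, the subspace is zero.

\textit{The rank of $dI$.} By the Lusin approximation theorem for Sobolev maps (\cite{eg}), $M$ is covered up to a null set by countably many compact sets, on each of which $I$ and $dI$ agree with a $C^1$ map $\tilde I$ and its differential. Suppose that one of them contains a compact set $\Sigma\subset R_n$ of positive measure on which $\rank dI<n$.

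Let $\pi:\RR^D\to\RR^n$ be a coordinate projection. The map $(\pi,\tilde I)$ has rank less than $2n$ on $\Sigma$. By the area formula, $(\pi,\tilde I)(\Sigma)$ has zero $2n$-dimensional Hausdorff measure. By (\ref{frostman}), the product of Lebesgue measure on $\RR^n$ with $I_*(h\mu)$ gives mass $\mco(\epsilon^{2n})$ to balls of radius $\epsilon$, so it vanishes on this set. By Fubini's theorem,
\begin{equation}\label{null}
\pi\big(\Sigma\cap\{\tilde I=I(x)\}\big)\ \text{ is Lebesgue null for almost every }x\in R.
\end{equation}
Now take a typical $x\in R_n$ with $\mu_x(\Sigma)>0$. Since $I$ is invariant, $I\circ\iota=I(x)$ almost everywhere. Since $d\iota$ is injective, for some $\pi$ the Jacobian of $\pi\circ\iota$ is nonzero on a subset of $\iota^{-1}(\Sigma)$ of positive measure. By Lusin approximation and the area formula, this contradicts (\ref{null}). So $\rank dI\ge n$ almost everywhere on $R_n$.

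\textit{The Lagrangian property.} The vectors $X_{I^j}$ span an isotropic subspace, whose symplectic orthogonal is $\ker dI$. Thus on $R_n$ the rank of $dI$ is exactly $n$, and this subspace is Lagrangian and equals $\ker dI$. On the preimage of each of the compact sets above, $\tilde I\circ\iota$ is constant, so $dI\circ d\iota=0$ almost everywhere. Hence the image of $d\iota$ is $\ker dI$. Finally, write $X_{I^j}\circ\iota=d\iota(b_j)$. Since $\phi_t$ preserves $X_{I^j}$, the map $b_j:\TT^n\to\RR^n$ is invariant under the translations by $t\nu$, $t\in\QQ$. So it is constant.
\end{proof}

\section{Proof of Theorem \ref{loc}}
Assume (\ref{nr}). We first show that classical eigenfunctions act on the eigenbasis as shifts.

\begin{lemma}\label{shift}
Every bounded invariant function belongs to $\mcd$. Moreover, let $v\in L^\infty(M)$ satisfy $\sigma_tv=e^{2\pi it\lambda}v$, where $\lambda$ is a bounded real invariant function represented by the diagonal entries $\lambda_k(\alpha)$. Then for every $\epsilon>0$ there are matrices $V_k'$, with at most one nonzero entry in each column, such that $\lim\|T_k(v)-V_k'\|_2<\epsilon$. Their nonzero entries $(\beta,\alpha)$ satisfy
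$$|k(E_\beta-E_\alpha)-2\pi\lambda_k(\alpha)|<\epsilon.$$
\end{lemma}
\begin{proof}
Suppose for now that $\lambda\in\mcd$. Give the pair $(\beta,\alpha)$ the weight $d_k^{-1}|\langle vs_\alpha,s_\beta\rangle|^2$, and put $\Delta=k(E_\beta-E_\alpha)-2\pi\lambda_k(\alpha)$. The equation $\sigma_tv=ve^{2\pi it\lambda}$ says that the weighted sum of $|e^{it\Delta}-1|^2$ tends to zero for each $t$. These sums are equicontinuous in $t$, by (\ref{corr}), (\ref{basic}) and approximation of $v$ by smooth functions. Integrating over $t\in[0,1]$ shows that for each $\eta>0$, the total weight of $\{|\Delta|>\eta\}$ tends to zero.

The limiting weight of $\{|m(\beta)-m(\alpha)|>K\}$ is $\|v_{>K}\|_2^2$, which is small for large $K$. Each row has weight at most $\|v\|_\infty^2/d_k$. So by (\ref{nr}), the rows with a $(2K,2\eta)$-resonant index have small total weight when $\eta$ is small. Delete these three kinds of entries from $T_k(v)$, and call the result $V'_k$. Two surviving entries in one column would lie in resonant rows, so there is at most one.

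If $\lambda=0$, every surviving entry is diagonal. This proves that bounded invariant functions belong to $\mcd$. Hence the assumption $\lambda\in\mcd$ always holds.
\end{proof}

\begin{proof}[Proof of item 1]
Put $\mce_s(v)=\sum_\xi|\xi|^{2s}\|v_{[\xi]}\|_2^2$. This is finite for $g=x^j$. By Lemma \ref{shift}, multiplication by invariant functions commutes with $\gamma_\theta$. Hence so does $\sQ_\lambda$, which is a strong limit of averages of $e^{-2\pi it\lambda}\sigma_t$.

Let $B\subset R_n$ be an invariant set on which $c(x)\ge c>0$ in (\ref{lower}), and put $v_l=\one_Bg_l$. Then $\sum_l\mce_s(v_l)\le\mce_s(g)$. By (\ref{lower}) and H\"older's inequality,
$$c^2|l|^2\|v_l\|_2^2\le\mce(v_l)\le\mce_s(v_l)^{1/s}\|v_l\|_2^{2-2/s}.$$
So $\sum_l(c|l|)^{2s}\|v_l\|_2^2\le\mce_s(g)$, and $\iota_x\in W^{s,2}$ for almost every $x\in B$. Countably many such sets cover $R_n$.

If this holds for all $s$, then $\iota$ is smooth, and $\phi_t\circ\iota=\iota(\cdot+t\nu)$ everywhere. The set where $d\iota$ is not injective is closed, invariant and proper, so it is empty. If $\iota(\theta)=\iota(\theta')$, then by minimality $\iota$ is invariant under the translation by $\theta'-\theta$, which forces $\theta=\theta'$. Thus $\iota$ is a Lagrangian embedding.
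\end{proof}

\begin{proof}[Proof of item 2]
Keep the classical objects $R_n$, $\nu$ and $u$ fixed. Lemma \ref{shift} applies to them along every free ultrafilter, so it is enough to prove the assertion along an arbitrary one.

Choose an invariant set $B\subset R_n$ on which $\nu$ is bounded, with $\mu(B)>\mu(R_n)-\varepsilon/2$. Put $V_l=T_k(\one_Bu^l)$. By (\ref{diag}) and Lemma \ref{shift}, the numbers $\langle Q_kV_ls_\alpha,V_{l'}s_\alpha\rangle$ represent the element
$$\mathbb E_\mcd(\one_B\,g\,u^{l-l'})=\one_B(x)\,\widehat{g\circ\iota_x}(l'-l)$$
of $\mcd$. The same holds with $Q_k=1$ and $g=1$. Adjoin to this finite list of diagonal sequences the representatives of $\one_B$ and $\one_B\nu$. The joint distribution of their entries converges to the joint distribution of the corresponding functions on $M$.

So, for a proportion of the indices $\alpha$ arbitrarily close to $\mu(B)$, all these entries are simultaneously as close as we wish to the values of the functions at some typical $x\in B$. By Lemma \ref{shift}, after discarding another arbitrarily small proportion, each $V_ls_\alpha$ is as close as we wish to a multiple of one eigensection $s_{\beta_l}$, with $k(E_{\beta_l}-E_\alpha)$ close to $2\pi l\cdot\nu(x)$. The case $Q_k=1$ shows that the multiples are nearly unimodular and that the $\beta_l$ are distinct. Since $\one_B\in\mcd$, we may take $\beta_0=\alpha$.
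\end{proof}

\section{Proofs of Propositions \ref{forward} and \ref{sharp}}
\begin{proof}[Proof of Proposition \ref{forward}]
Iterated commutators of $Y^j_k$ with the $kT^i_k$ are Berezin--Toeplitz operators, so they are bounded. This gives (\ref{range}) for all $s$.

Let $f_0$ be the joint symbol. By (\ref{corr}) and (\ref{basic}), the empirical distribution of the $a_\alpha$ converges to $(f_0)_*\mu$. This measure is absolutely continuous, so by Sard's theorem it is carried by the regular values. On a compact set of regular values, the Bohr--Sommerfeld conditions (\cite{charles_bohr}, Theorem 3.1) imply that for large $k$ the joint eigenvalues are simple and at mutual distance at least $c/k$. The corresponding indices form a family of growth at most $n$. Exhausting the regular values by compact sets gives $\varrho=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
We use the conjugation method of Anosov and Katok \cite{ak}. Let $(y,\theta)$ be action-angle variables for the standard action of $(\RR/2\pi\ZZ)^n$ on $\CC P^n$. The generators of the action on $\mch_k$ are $kJ_k^i$, where the $J_k^i$ are Berezin--Toeplitz operators with symbols $y^i$. The normalized monomials $\zeta_l$, $l\in\ZZ^n$, are joint eigensections with the distinct eigenvalues $l/k$.

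For $0<b<1$ put
$$|Z|_b^2=d_k^{-1}\sum_{l,l'}|l-l'|^{2b}|\langle Z\zeta_l,\zeta_{l'}\rangle|^2,\qquad|g|_b^2=\sum_l|l|^{2b}\|g^{(l)}\|_{L^2}^2,$$
where the $g^{(l)}$ are the Fourier modes of $g$ in $\theta$. If $Z_k$ is a Berezin--Toeplitz operator with symbol $g$, then $|Z_k|_b\to|g|_b$. Indeed, the norm of each mode converges, and the tails are controlled by $[kJ_k^i,Z_k]=\mco(1)$.

We construct inductively $c_j\in\QQ^n$, symplectomorphisms $\Phi_j$ and unitaries $V_{j,k}$, starting from the identity. Conjugation $Z\mapsto V_{j,k}^*ZV_{j,k}$ will be an automorphism of the Berezin--Toeplitz algebra which acts on symbols by composition with $\Phi_j$. Put $H_{j,k}=V_{j,k}(c_j\cdot J_k)V_{j,k}^*$. Let compact sets $\Delta_j$ increase to the interior of the moment polytope, and let $b_j\nearrow1$.

Given step $j$, choose $0\ne l\in\ZZ^n$ with $l\cdot c_j=0$. Let $\chi$ be a cutoff supported in the interior of the polytope and equal to $1$ near $\Delta_j$. Let $\psi$ be the time-one map of
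$$G=aN^{-2}\chi(y)\cos(Nl\cdot\theta).$$
For fixed $a$ and $N\to\infty$, the map $\psi$ stays bounded in $C^1$ and tends uniformly to the identity. Over $\Delta_j$, for large $N$, it is
$$(y,\theta)\mapsto(y+aN^{-1}l\sin(Nl\cdot\theta),\theta).$$
Put $\Phi_{j+1}=\Phi_j\circ\psi$, and make the following choices in order.
\begin{enumerate}
\item Choose $a$ so large that the Dirichlet integral of $\theta\mapsto\Phi_{j+1}(y,\theta)$ exceeds $j$ for all $y\in\Delta_j$ and all large $N$. Once $N$ is fixed, this inequality persists on a closed uniform neighborhood of $\Phi_{j+1}$, by lower semicontinuity and compactness.
\item Choose $N$ so large that $\Phi_{j+1}$ lies in the interior of the neighborhoods from the earlier steps, that $\Phi_{j+1}^{\pm1}$ is uniformly $2^{-j}$-close to $\Phi_j^{\pm1}$, and that $|x^i\circ\Phi_{j+1}-x^i\circ\Phi_j|_{b_j}<2^{-j}$ for all $i$. The last condition can be met by interpolation between $C^0$ and $C^1$.
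\item Put $V_{j+1,k}=V_{j,k}e^{-ikT_k(G)}$ for $k\ge k_j$, and $V_{j+1,k}=V_{j,k}$ for $k<k_j$. By Egorov's theorem this has the required action. Choose $k_j\ge j$ so large that for all $k$ and $i$,
$$|V_{j+1,k}^*Y^i_kV_{j+1,k}-V_{j,k}^*Y^i_kV_{j,k}|_{b_j}<2^{-j}.$$
\item Since $T_k(G)$ commutes with $c_j\cdot J_k$, we have
$$H_{j+1,k}-H_{j,k}=V_{j+1,k}\big((c_{j+1}-c_j)\cdot J_k\big)V_{j+1,k}^*.$$
Choose $c_{j+1}$ so close to $c_j$ that this difference is less than $2^{-j}$ in the first $j$ seminorms of the Fr\'echet space of Berezin--Toeplitz operators.\footnote{For $Z_k\sim\sum k^{-i}T_k(g_i)$, the $N$-th seminorm is $\sum_{i<N}\|g_i\|_{C^N}+\sup_kk^N\|Z_k-\sum_{i<N}k^{-i}T_k(g_i)\|_{\op}$.} We also keep all later $c_i$ in a small closed ball about $c_{j+1}$ which misses the $j$-th rational hyperplane of a fixed enumeration.
\end{enumerate}

In the limit, $c_j\to c$ with rationally independent components, $\Phi_j$ converges to a measure preserving homeomorphism $\Phi$, and $V_{j,k}$ stabilizes to some $V_k$ for each $k$. The sequence $H_k=V_k(c\cdot J_k)V_k^*$ is a Berezin--Toeplitz operator, and $\Phi$ conjugates the linear flow $\theta\mapsto\theta+tc$ to its classical flow. So almost every ergodic component has $n$ frequencies and is parametrized by some $\Phi(y,\cdot)$. By the first choice, this map is not of class $W^{1,2}$. A parametrization as in Definition \ref{torus_def} is unique up to an affine isomorphism of tori, so the component is not a Sobolev Liouville torus.

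By the third choice, $\sup_k|V_k^*Y^i_kV_k|_b<\infty$ for every $b<1$. Given $\kappa>n$, take $b=n/\kappa$. By Assouad's theorem \cite{assouad}, there is a map $F:\RR^n\to\RR^q$, for some $q$, with $|F(l)-F(l')|$ comparable to $|l-l'|^b$. Label the eigensection $V_k\zeta_l$ by $\lfloor F(l)\rfloor$. These labels satisfy (\ref{range}) with $s=1$, and the whole basis has growth at most $\kappa$.
\end{proof}

\end{document}
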